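\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{bm}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\def\BHR{\mathop{\rm BHR}}

\begin{document}

\title[The Buratti-Horak-Rosa conjecture for the lengths $1,x,x+1$]
{A short proof of a theorem on the Buratti-Horak-Rosa conjecture for the lengths $1$, $x$, $x+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Buratti-Horak-Rosa conjecture predicts which lists occur as the edge-lengths of a Hamiltonian path
through $v$ equally spaced points on a circle. Ollis, Pasotti, Pellegrini and Schmitt proved it for four
families of lists $\{1^a,x^b,(x+1)^c\}$. We give a short, self-contained proof of their theorem, in which
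every realization is obtained by growing two paths with one local rule and joining them.
For $b,c\geq 1$ the proof needs only $a\geq 2x-2$ when $x$ is odd, and $a\geq 2x-1$ when $x$ is even.
\end{abstract}

\maketitle

\section{Introduction}

Label the vertices of the complete graph $K_v$ by $0,1,\ldots,v-1$, and give the edge $[i,j]$ the
\emph{length} $\min(|i-j|,v-|i-j|)$. Lists are multisets, with multiplicities written as exponents, and
multiplicities add in a union. A list $L$ of $v-1$ integers taken from $\{1,\ldots,\lfloor v/2\rfloor\}$ is
\emph{admissible} if it contains at most $v-d$ multiples of $d$ whenever $d$ divides $v$.
The following problem is due to Buratti for $v$ prime and to Horak and Rosa \cite{HR} in general;
this formulation comes from \cite{PP}.

\begin{conj}[M. Buratti, P. Horak and A. Rosa]
Every admissible list $L$ of size $v-1$ is the list of edge-lengths of a Hamiltonian path of $K_v$.
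\end{conj}

We write $\BHR(L)$ for this assertion about a given list. It is known, for instance, when $L$ has at most two
distinct elements \cite{DJ,HR}, when it has three distinct elements not exceeding $7$ \cite{CO}, and when
$v\leq 37$ \cite{MP}. Our aim is a simple proof of the following result of Ollis, Pasotti, Pellegrini and
Schmitt \cite[Theorem 1.6]{OPPS}.

\begin{thm}\label{main}
Suppose that $L=\{1^a,x^b,(x+1)^c\}$ is admissible, where $x\geq 3$.
Each of the following conditions implies $\BHR(L)$:
\begin{itemize}
\item[(1)] $x$ is odd and $a\geq \min\{3x-3,\, b+2x-3\}$;
\item[(2)] $x$ is odd, $a\geq 2x-2$ and $c\geq \frac{4}{3}b$;
\item[(3)] $x$ is even and $a\geq \min\{3x-1,\, c+2x-1\}$;
\item[(4)] $x$ is even, $a\geq 2x-1$ and $b\geq c$.
\end{itemize}
\end{thm}

The proof in \cite{OPPS} goes through six lemmas, which build more than ten families of explicit paths
according to the parities and residues of the parameters. The closest later work is that of
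A\u{g}{\i}rseven and Ollis \cite{AO1}. They determine how many $1$s are needed to realize $\{1^a,x^b\}$
linearly by a path starting at $0$. Joining two such paths settles $a\geq 2x$, which falls short of
Theorem \ref{main}. With further constructions on grid-based graphs they reach $a\geq x+1$, a better bound
than the one proved here. For even $x$ they also treat $\{1^a,x^b,y^c\}$ with $y>x$ and $a\geq x+y-2$.

We show that no separate family of paths with three lengths is needed for Theorem \ref{main}.
It is enough to grow the two paths $[0,1,\ldots,d-1]$ and $[0,d,d-1,\ldots,1]$, for $d\in\{x,x+1\}$, and to
subdivide at most one edge by a single vertex. The key observation, for odd $x$, is that this subdivision
saves a $1$ and also lets a path that was growing by edges of length $x+1$ go on to take edges of length
$x$. These absorb the remainder of $b$ modulo $x$, so that all residues are handled at once.
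When $b,c\geq 1$, the ratio of $b$ to $c$ and the thresholds $3x-3$ and $3x-1$ play no role.

The individual operations are known, and our contribution is the way they are combined.
Joining two paths comes from \cite{HR,OPPS}. What we call lifting a pair and splitting a pair are the
operations performed by the maps $\vartheta_x$ and $\eta_x$ of \cite[Section 2]{OPPS}. Growth that also uses
an end-vertex appears in \cite{OPPS2,AO2}. The paths of Lemma \ref{grow} are among the
$\omega$-constructions of \cite{AO1}, some of which go back to \cite{DJ,HR}.
Section \ref{sec:tools} proves everything we need about these operations, and Section \ref{sec:lists}
deduces the theorem.

\section{Tools for linear realizations}\label{sec:tools}

A \emph{linear realization} of a list $L$ of size $n-1$ is an ordering $[g_1,\ldots,g_n]$ of
$\{0,\ldots,n-1\}$ whose differences $|g_{i+1}-g_i|$ form the list $L$. We regard it as a path, and call it
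a \emph{standard realization} if $g_1=0$. If $L$ is admissible, no difference exceeds $n/2$, so the
differences are the edge-lengths in $K_n$. Hence a linear realization of an admissible list $L$ proves
$\BHR(L)$.

\subsection{Joining two standard realizations}

\begin{lem}\label{join}
If $L_1$ and $L_2$ have standard realizations, then $L_1\cup L_2\cup\{1^t\}$ has a linear realization for
every $t\geq 0$.
\end{lem}

\begin{proof}
Let $\bm{g}$ and $\bm{h}$ be the two realizations. Follow $-\bm{g}$ backwards to $0$, take $t$ unit steps
up to $t$, and then follow $\bm{h}+t$. This path has the required differences and visits each point of an
integer interval once. Translate it so that its least vertex is $0$.
\end{proof}

\subsection{Growing a standard realization}

\begin{defi}
Let $\bm{g}$ be a standard realization with $n$ vertices. A \emph{tile} of $\bm{g}$ is either a
\emph{pair} $\{i,i+1\}$ of vertices adjacent in $\bm{g}$, or the singleton $\{g_n\}$ consisting of the last
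vertex. We call $\bm{g}$ a \emph{$d$-tiled realization} if it comes with a partition of its $d$ largest
vertices $n-d,\ldots,n-1$ into tiles. The \emph{lowest} tile is the one containing $n-d$.
\end{defi}

Let $d\geq 2$, let $\bm{g}$ be any standard realization with $n$ vertices, and let $T$ be a tile of
$\bm{g}$ with $\min T=n-d$. We use two operations.
\begin{itemize}
\item \emph{Lifting $T$ by $d$.} If $T$ is a pair, replace the edge $[n-d,n-d+1]$ with the path
$$[n-d,\;\bm{n},\;\bm{n+1},\;n-d+1].$$
If $T$ is a singleton, append the vertex $n$. Either way, the list gains $|T|$ copies of $d$ and is
otherwise unchanged, and the new vertices form the tile $T+d$.
\item \emph{Splitting $T$.} If $T$ is a pair, replace the edge $[n-d,n-d+1]$ with the path
$$[n-d,\;\bm{n},\;n-d+1].$$
The list loses a $1$ and gains $d-1$ and $d$.
\end{itemize}
Both operations produce a standard realization, in which every tile disjoint from $T$ is still a tile.

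\begin{lem}\label{grow}
Let $d\geq 2$ and $k\geq 0$.
\begin{itemize}
\item[(1)] If $d$ is even, or if $k\equiv 0,1\pmod d$, then $\{1^{d-1},d^k\}$ has a $d$-tiled realization.
\item[(2)] In all cases, either $\{1^{d-1},d^k\}$ has a $d$-tiled realization, or $k\geq 1$ and
$\{1^{d-1},d^{k-1}\}$ has one whose lowest tile is a pair.
\end{itemize}
\end{lem}

\begin{proof}
The paths
$$[0,1,\ldots,d-1]\quad\textrm{and}\quad [0,d,d-1,\ldots,1]$$
deal with $k=0$ and $k=1$: pair off the last $d$ vertices in the order in which they are visited, leaving
the last vertex as a singleton if $d$ is odd. Lifting the lowest tile by $d$ gives another $d$-tiled
realization, with the sizes of the tiles shifted cyclically. So we may repeat this step indefinitely.

(1) One full round of the tiles adds exactly $d$ copies of $d$, so the two paths lead to every
$k\equiv 0,1\pmod d$. If $d$ is even, all the tiles are pairs, so the first path leads to every even $k$
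and the second to every odd $k$.

(2) Start from the first path. Each step adds one or two copies of $d$, so their number either reaches
$k$ or jumps from $k-1$ to $k+1$. Just before such a jump the lowest tile is a pair.
\end{proof}

\begin{cor}\label{two}
Let $d\geq 2$ and $k\geq 0$. The list $\{1^a,d^k\}$ has a linear realization if $a\geq 2d-2$, and also if
$d$ is even and $a\geq d-1$.
\end{cor}

\begin{proof}
By Lemma \ref{grow}, both $\{1^{d-1},d^{k-e}\}$ and $\{1^{d-1},d^e\}$ have standard realizations for some
$e\in\{0,1\}$. Join them by Lemma \ref{join}. If $d$ is even, join instead a standard realization of
$\{1^{d-1},d^k\}$ to the one-vertex path $[0]$.
\end{proof}

\section{On the lists $\{1^a,x^b,(x+1)^c\}$}\label{sec:lists}

\subsection{Odd $x$}

\begin{prop}\label{odd}
Let $x\geq 3$ be odd and let $b,c\geq 1$. Then $\{1^a,x^b,(x+1)^c\}$ has a linear realization for every
$a\geq 2x-2$.
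\end{prop}

\begin{proof}
Dividing by $x$ and then by $2$, write $b-1=qx+2j+e$ with $q\geq 0$, $0\leq j\leq \frac{x-1}{2}$ and
$e\in\{0,1\}$. By Lemma \ref{grow}(1), the list
$$L_1=\{1^{x-1},x^{qx+e}\}$$
has a standard realization, and $\{1^x,(x+1)^{c-1}\}$ has an $(x+1)$-tiled realization, say with $n$
vertices. Since $x+1$ is even, its tiling consists of the pairs
$$T_i=\{n-x-1+2i,\; n-x+2i\},\qquad 0\leq i\leq \tfrac{x-1}{2}.$$
Split $T_0$, and then lift $T_1,\ldots,T_j$ by $x$, in this order. These lifts are allowed because, when
$T_i$ is reached, the path has $n+2i-1=\min T_i+x$ vertices. The result is a standard realization of
$$L_2=\{1^{x-1},x^{2j+1},(x+1)^c\}.$$
As $L_1\cup L_2=\{1^{2x-2},x^b,(x+1)^c\}$, Lemma \ref{join} completes the proof.
\end{proof}

\begin{ex}
For $L=\{1^8,5^9,6^2\}$ we have $x=5$ and $q=j=e=1$. A full round of lifts turns $[0,5,4,3,2,1]$ into
$$[0,5,\bm{10},\bm{9},4,3,\bm{8},\bm{7},2,1,\bm{6}],$$
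which realizes $L_1=\{1^4,5^6\}$. In $[0,6,5,4,3,2,1]$ we split $\{1,2\}$ and lift $\{3,4\}$ by $5$, getting
$$[0,6,5,4,\bm{9},\bm{8},3,2,\bm{7},1],$$
which realizes $L_2=\{1^4,5^3,6^2\}$. Joining the two gives the following linear realization of $L$:
$$[4,9,8,3,2,7,6,1,0,5,10,16,15,14,19,18,13,12,17,11].$$
\end{ex}

\subsection{Even $x$}

\begin{prop}\label{even}
Let $x\geq 2$ be even and let $b,c\geq 1$. Then $\{1^a,x^b,(x+1)^c\}$ has a linear realization for every
$a\geq 2x-1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{grow}(2) with $d=x+1$ and $k=c$, and in the second alternative split the lowest tile.
This gives a standard realization of
$$\{1^x,(x+1)^c\}\quad\textrm{or}\quad \{1^{x-1},x,(x+1)^c\}.$$
By Lemma \ref{join}, we may join it to a standard realization of $\{1^{x-1},x^b\}$ or
$\{1^{x-1},x^{b-1}\}$, respectively, adding the remaining $1$s. Both of these exist by
Lemma \ref{grow}(1), since $x$ is even.
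\end{proof}

\begin{ex}
Let $L=\{1^7,4^3,5^3\}$. In $[0,1,2,3,4]$ we lift $\{0,1\}$ by $5$. Lifting $\{2,3\}$ would give too many
$5$s, so we split it, and $[0,\bm{5},\bm{6},1,2,\bm{7},3,4]$ realizes $\{1^3,4,5^3\}$.
The path $[0,\bm{4},\bm{5},1,2,3]$ realizes $\{1^3,4^2\}$, and Lemma \ref{join} with $t=1$ gives
$$[2,3,4,0,1,5,6,11,12,7,8,13,9,10].$$
\end{ex}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $L$ is admissible, it suffices to find a linear realization. If $b\geq 1$, each of (1) and (2)
gives $a\geq 2x-2$. Each of (3) and (4) gives $a\geq 2x-1$. Thus Propositions \ref{odd} and \ref{even}
settle the case $b,c\geq 1$.

Otherwise $L=\{1^a,d^k\}$ with $d\in\{x,x+1\}$, where we choose $d$ even if $b=c=0$. We check that
Corollary \ref{two} applies. All four conditions imply $a\geq 2x-3\geq x\geq d-1$, which is enough when
$d$ is even. If $d=x$ is odd, then $b\geq 1$, so $a\geq 2x-2=2d-2$. If $d=x+1$ is odd, then $x$ is even and
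$b=0<c$, so (3) must hold and $a\geq 2x=2d-2$.
\end{proof}

\end{document}
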